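# Relativistic positioning: global bounds on the U-errors of Galileo satellites perturbed by the Sun, the Moon and the Earth's oblateness

Claude

*Autonomous unpublished manuscript*

## Abstract

A deviation of the satellite world lines displaces the computed position of a user. Puchades, Arnau & Fullana (2021) mapped this displacement, the U-error, for four Galileo satellites perturbed by the Sun, the Moon and the Earth's oblateness. They found very large errors near the zeros of the Jacobian.

Here the U-errors are bounded analytically, without linearization and with no exceptional region. Let $R$ be the orbital radius and $r$ the geocentric distance of the user. The satellites not hidden by the Earth always determine the user uniquely. Any small deviation, of size $\varepsilon$, from the nominal world lines gives a U-error below $25\,\varepsilon(1+r/R)^2$. With a doubled constant, the same holds for deviations from the perturbed world lines during two orbital periods. The quadratic growth is optimal, and the worst U-error at each event is determined up to an explicit $O(\varepsilon^2)$ term.

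Four emitters never admit an everywhere valid bound linear in $\varepsilon$. Every Galileo 4-tuple has singular events even on the Earth's surface, contrary to an earlier numerical conclusion. Five suitably placed emitters are enough.

**Keywords** Relativistic positioning systems. Methods: analytical. Reference systems.

## 1. Introduction

In a Relativistic Positioning System, a user receives the proper times broadcast by several satellites and converts them into inertial coordinates. The conversion requires the satellite world lines. Two descriptions of these lines give two positions for the same proper times, and their distance is the U-error. This paper asks how large it can be, at any place and time.

*a) Connection with previous works.*

Coll, Ferrando & Morales-Lladosa (2010, 2012) solved the four-satellite problem in Minkowski space-time. They described its double solutions (bifurcation) and the zeros of the Jacobian $J$ of the emission coordinates. For the equivalent navigation problem see Bancroft (1985) and Abel & Chaffee (1991).

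Puchades & Sáez (2014) computed U-errors for random deviations. They concluded that $J$ does not vanish within about $2R/3$ of the geocentre, and suggested that a good 4-tuple can be found farther out. Puchades, Arnau & Fullana (2021), hereafter PAF, used instead the deviations caused by the Sun, the Moon and the oblateness. For one 4-tuple and eight epochs, most terrestrial U-errors were comparable to the orbital deviations. At large distances, regions with $J\simeq0$ exceeded their cut-offs of 50 and 100 km. PAF proposed two remedies, changing the 4-tuple or changing the orbits, and left both open.

The available rigorous results address related questions.

- Dilution of precision (Langley 1999) and the bounds of Iwamoto (2014) concern linearized equations with a given sky geometry.
- Calafiore (2026) gives guaranteed position sets for true ranges, with no unknown time.
- Ivanov (2020) proves local bi-Lipschitz estimates for distance differences to an open set of observation points.
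- Boutin & Kemper (2024, 2026) describe the solutions for exact data. They show that bifurcation means that the emitters lie on a sheet of a hyperboloid of revolution with a focus at the user. They also show that almost every static configuration of eight emitters gives uniqueness for all users. This generic statement does not cover a prescribed moving constellation.
- Goncharov (2018) records that five sensors spanning space give uniqueness if one is the midpoint of two others. That arrangement is still singular on the outer parts of the line through those three sensors.

*b) The present work.*

The main result, Theorem 1, is a nonlinear error bound for every user and time, with occultation by the Earth included. To our knowledge, no such bound has been proved before for a navigation constellation. Its Corollary gives the worst U-error to leading order and justifies the first remedy of PAF. Theorem 2 achieves the second remedy with five emitters. Propositions 2 and 3 show that neither this number nor the growth rate $r^2$ can be lowered.

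*c) Schedule of this paper.*

Section 2 bounds the orbital perturbations. Section 3 treats the positioning errors, and Section 4 gives the conclusions. The two longer derivations are in Appendices A and B.

*d) Notation and general considerations.*

We use the model of PAF. The reference system is geocentric, $c=1$, and photons move in Minkowski space-time. The nominal constellation has three circular orbits of radius $R=29600$ km and inclination $56^\circ$, with nodes $120^\circ$ apart. Each carries nine equally spaced satellites, with angular velocity $\Omega=(GM_\oplus/R^3)^{1/2}$. The relative phases of the planes are arbitrary. The Earth is a ball of radius $R_\oplus=6378$ km.

The index $A$ labels satellites, and $\operatorname{osc}$ means maximum minus minimum. No simulation is used. All decimal constants come from evaluating explicit expressions.

## 2. Satellite world lines (Galileo Constellation)

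In this section and in Appendix A, the unit of length is $R$ and dots denote derivatives with respect to $s=\Omega t$. A satellite at $\mathbf a$, with $\rho=|\mathbf a|$, obeys

$$\ddot{\mathbf a}=-\mathbf a/\rho^3+\nabla(U_T+U_J)+\mathbf F,\qquad |\mathbf F|\le10^{-7}.\tag{1}$$

This is the weak-field form of the geodesic equation. The term $\mathbf F$ is otherwise arbitrary and accommodates the relativistic corrections.

### 2.1 Sun and Moon effects

A body of mass $\mu M_\oplus$, at distance $D$ and at geocentric angle $\chi$ from the satellite, contributes to the tidal potential $U_T$ the series

$$\frac{\mu}{D}\sum_{l\ge2}(\rho/D)^lP_l(\cos\chi).$$

Its mass, distance and speed $V$ satisfy:

- Moon: $\mu\le0.01231$, $D\ge12$, $V\le0.31$.
- Sun: $\mu\le3.33\times10^5$, $D\ge4960$, $V\le8.3$.

With these extreme values put $y=1.001/D$ and $q=\mu y^2/D$. Then $q\le7.14\times10^{-6}$ for the Moon and $q\le2.74\times10^{-6}$ for the Sun.

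We use $-\frac12\le P_2\le1$, $|P_l|\le1$ and the Bernstein–Szegő inequality $(\partial_\chi P_l)^2+l^2P_l^2\le l^2$. For $\rho\le1.001$, the oscillation, gradient and time derivative of the series are respectively at most

$$q\Big(\frac32+\frac{2y}{1-y}\Big),\qquad q\,\frac{2-y}{(1-y)^2},\qquad \frac{qV}{D}\,\frac{3-2y}{(1-y)^2}.$$

Adding the two bodies gives

$$\operatorname{osc}U_T\le1.62\times10^{-5},\quad|\nabla U_T|\le2.18\times10^{-5},\quad|\partial_sU_T|\le6.4\times10^{-7}.\tag{2}$$

### 2.2 Adding the Earth oblateness

If $S$ is the squared sine of the latitude, then

$$U_J=-\frac{j(3S-1)}{2\rho^3},\qquad j=J_2(R_\oplus/R)^2\le5.03\times10^{-5}.$$

**Proposition 1.** *A solution of (1) with nominal initial position and velocity stays within $0.0059R$ of the nominal satellite for two orbital periods.*

These are the initial conditions and the interval of PAF. The proof is in Appendix A.

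Call the constellation **$\sigma$-regular** at a user event if the emission positions lie within $\sigma R$ of the vertices of three regular nonagons inscribed in the nominal orbits.

For a user at time $t$ and radius $r$, all emission times are within $1.006R$ of $t-r$. The nominal speed is below $1.23\times10^{-5}$. Therefore:

- The nominal constellation is always $\sigma$-regular with $\sigma=1.3\times10^{-5}$.
- The perturbed constellation is $\sigma$-regular with $\sigma=0.006$, for signals emitted during the two periods.

## 3. Relativistic positioning and user location

### 3.1 Effects of the world lines on the positioning

Fix reference world lines, a user event $(t,\mathbf x)$ and a set of satellites. The received proper times $\tau^A$ determine emission events $(t_A,\mathbf a_A)$ with

$$t-t_A=|\mathbf x-\mathbf a_A|=:d_A.\tag{3}$$

A *deviation of size $\varepsilon$* moves these events by $(\xi^0_A,\boldsymbol\xi_A)$, where $|\xi^0_A|+|\boldsymbol\xi_A|\le\varepsilon$. Its origin is irrelevant, so clock errors and propagation delays are included. If $(t',\mathbf x')$ receives the same $\tau^A$ from the displaced events, the U-error is $\Delta_d=|\boldsymbol\delta|$, with $\boldsymbol\delta=\mathbf x'-\mathbf x$.

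Let $E(\varepsilon)$ be the supremum of $\Delta_d$ over all such deviations and all solutions. Write $r'=|\mathbf x'|$, $d'_A=|\mathbf x'-\mathbf a_A|$ and

$$f_A=d_A-d'_A,\qquad\omega=\operatorname{osc}_Af_A.$$

The triangle inequality gives $|f_A+t'-t|\le\varepsilon$, so $\omega\le2\varepsilon$. Conversely, suppose $\omega\le2\varepsilon$. Take $t-t'$ to be the midpoint of the range of the $f_A$, and set $\xi_A^0=f_A+t'-t$ and $\boldsymbol\xi_A=0$. This deviation makes $(t',\mathbf x')$ a solution. Thus

$$E(\varepsilon)=\sup\{|\boldsymbol\delta|:\ \omega\le2\varepsilon\}.\tag{4}$$

With more than four satellites, a receiver using imperfect world lines may find no exact solution. It may then accept any event whose residuals in (3) are at most $\varepsilon$, as those of the true event are. Its error is at most $E(2\varepsilon)$, with the true world lines as reference.

When $\ell=\min_Ad_A>0$, define

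$$\mathbf n_A=\frac{\mathbf x-\mathbf a_A}{d_A},\qquad W=\min_{|\mathbf u|=1}\operatorname{osc}_A(\mathbf n_A\cdot\mathbf u).$$

So $W$ is the width of the polyhedron formed by the tips of the $\mathbf n_A$.

**Lemma 1.** *Every U-error satisfies $W\Delta_d\le2\varepsilon+\Delta_d^2/(2\ell)$. If $E=E(\varepsilon)$ is finite, then*

$$|WE-2\varepsilon|\le E^2/(2\ell).\tag{5}$$

*Proof.* From $d_A'^2=d_A^2+2d_A\mathbf n_A\cdot\boldsymbol\delta+|\boldsymbol\delta|^2$ we get

$$0\le d'_A-d_A-\mathbf n_A\cdot\boldsymbol\delta\le|\boldsymbol\delta|^2/(2\ell).$$

Hence

$$|\omega-\operatorname{osc}_A(\mathbf n_A\cdot\boldsymbol\delta)|\le|\boldsymbol\delta|^2/(2\ell).\tag{6}$$

This gives the first claim, and taking the supremum gives one half of (5). For the other half, choose $\boldsymbol\delta$ along a minimizing $\mathbf u$, with $W|\boldsymbol\delta|+|\boldsymbol\delta|^2/(2\ell)=2\varepsilon$. By (6) and (4), $E\ge|\boldsymbol\delta|$. ∎

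Lemma 1 alone gives no upper bound on $E$, since it excludes neither $W=0$ nor distant solutions.

### 3.2 Jacobian and user-satellites configuration for four satellites

The gradient of $\tau^A$ is a nonzero multiple of $(1,-\mathbf n_A)$. For four satellites, therefore, the conditions $J=0$, $\det(1,\mathbf n_A)=0$ and $W=0$ are equivalent. This is the cone criterion of Coll et al. (2012).

**Proposition 2.** *Consider four emitters. As in the maps of PAF, ignore occultation.*

1. *Where $J=0$, one has $E(\varepsilon)\ge2\sqrt{\ell\varepsilon}$.*
2. *Such events exist for any four distinct world lines defined for all times, with speeds bounded away from 1.*
3. *For any four nominal Galileo satellites, such an event occurs on every sphere $|\mathbf x|=r\ne R$ during every closed half period.*

*Proof.* The first statement is (5) with $W=0$.

The second is the familiar shadow of one emitter by another. Follow a light ray from one emitter through a second and beyond it. There two of the $\mathbf n_A$ coincide.

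For the third, the map $(t,\mathbf x)\mapsto(t+\pi/\Omega,-\mathbf x)$ preserves light cones and each nominal world line. It reverses every $\mathbf n_A$, and so changes the sign of $\det(1,\mathbf n_A)$. This determinant is continuous on the connected set $[t_0,t_0+\pi/\Omega]\times\{|\mathbf x|=r\}$. It must therefore vanish there. ∎

The region $r<2R/3$ is thus free of zeros only at suitable epochs, whatever the 4-tuple. At a singular event on the Earth's surface, $\ell\ge23222$ km, and a deviation of 10 m can produce a U-error of 30 km.

### 3.3 U-errors with the visible constellation

**Theorem 1.** *Let $r\ge R_\oplus$, and let the constellation be $\sigma$-regular at $(t,\mathbf x)$ with $\sigma<1/80$. Use only the satellites not hidden from $\mathbf x$ by the Earth. Then, for every $\mathbf x'\in\mathbb R^3$,*

$$|\mathbf x'-\mathbf x|\le K\Big(1+\frac rR\Big)\Big(1+\frac{r'}R\Big)\omega,\qquad K=\frac{12}{1-80\sigma}.\tag{7}$$

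*In particular there is no bifurcation. Whenever the denominator is positive,*

$$E(\varepsilon)\le\frac{2K\varepsilon\,(1+r/R)^2}{1-2K(\varepsilon/R)(1+r/R)}.\tag{8}$$

By Section 2, $K<12.013$ for the nominal world lines. For those perturbed by the Sun, the Moon and the oblateness, $K<24$.

The proof squares the range equations, as in Bancroft (1985), and then uses the following estimate from Appendix B. Set $R=1$.

**Lemma 2.** *Under the hypotheses of Theorem 1, let $g(\mathbf a)=\boldsymbol\delta\cdot\mathbf a-b|\mathbf a-\mathbf x|$ with $|b|\le|\boldsymbol\delta|$. Let $\mathcal G$ be the oscillation of $g$ over the nonagon vertices of the visible satellites. Then $|\boldsymbol\delta|\le11.5(1+r)\mathcal G$, and $g$ has Lipschitz constant at most $40\mathcal G$ on the ball $|\mathbf a|\le81/80$.*

*Proof of Theorem 1.* Let $b$ be the midpoint of the range of the $f_A$, and put $e_A=f_A-b$. Then $|b|\le|\boldsymbol\delta|$ and $|e_A|\le\omega/2$. Expanding $(d_A-b)^2-d_A'^2$ in two ways gives the exact identity

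$$g(\mathbf a_A)=e_Ad'_A+\tfrac12e_A^2+\boldsymbol\delta\cdot\mathbf x+\tfrac12(|\boldsymbol\delta|^2-b^2).$$

Put $D'=\max_Ad'_A$. Since

$$f_A-f_B\le|\mathbf a_A-\mathbf a_B|-d'_A+d'_B\le2d'_B,$$

we have $\omega/2\le D'$. It follows that $e_Ad'_A+e_A^2/2$ lies between $\omega^2/8-\omega D'/2$ and $\omega^2/8+\omega D'/2$. Hence $\operatorname{osc}_Ag(\mathbf a_A)\le\omega D'$.

Moving each satellite to its vertex changes $g$ by at most $40\sigma\mathcal G$. Thus $\mathcal G\le\omega D'+80\sigma\mathcal G$, and

$$|\boldsymbol\delta|\le\frac{11.5(1+r)D'\omega}{1-80\sigma}.$$

Now $D'\le(1+\sigma)(1+r')$ and $11.5(1+\sigma)<12$, which proves (7). If $\omega=0$, then $\mathbf x'=\mathbf x$, so the solution of (3) is unique. Finally, (8) follows from (4) and $r'\le r+|\boldsymbol\delta|$. ∎

**Corollary.** *Suppose also that $\ell>0$.*

1. *One has $1/W\le K(1+r/R)^2$. If the denominator in (8) is positive and $E_*$ is that bound, then*
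$$\Big|E(\varepsilon)-\frac{2\varepsilon}{W}\Big|\le\frac{E_*^2}{2\ell W}.\tag{9}$$
2. *Choose the visible 4-tuple whose vectors $\mathbf n_A$ span the tetrahedron of greatest volume. Its width satisfies $W_4\ge W/3$. Every U-error of this 4-tuple with $\Delta_d\le\ell W_4$ obeys $\Delta_d\le12K\varepsilon(1+r/R)^2$.*

*Proof.* Letting $\boldsymbol\delta\to0$ in (6) and (7) gives the bound on $W$. Equations (5) and (8) then give (9).

The second part uses the standard maximal-volume argument. Since $W>0$, the chosen tetrahedron is nondegenerate. By Cramer's rule, the four barycentric coordinates of every visible $\mathbf n_B$ lie in $[-1,1]$. They sum to 1, so the negative ones sum to at least $-1$. In any direction, $\mathbf n_B$ therefore overshoots the range of the four chosen vectors by at most the length of that range. Thus $W\le3W_4$. If $\Delta_d\le\ell W_4$, Lemma 1 gives $W_4\Delta_d\le4\varepsilon$. ∎

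This justifies selection by the largest tetrahedron (Langley 1999), or essentially by the largest $|J|$ (Sáez & Puchades 2014), for every user. A distant second solution of the 4-tuple must still be rejected with the other satellites.

For the nominal reference and any $\varepsilon\le3$ km, (8) gives the following bounds, at all times and in all directions.

| $r$ (km) | $R_\oplus$ | $1.5\times10^4$ | $3\times10^4$ | $5\times10^4$ | $10^5$ |
|---|---|---|---|---|---|
| $E/\varepsilon\le$ | 36 | 55 | 98 | 175 | 466 |

On the ground, a deviation of 10 m never produces more than 360 m, against the 30 km possible with a fixed 4-tuple. The uniform constants enter (9) only through its second-order term. On the ground, $E$ equals $2\varepsilon/W$ to within 5% for all $\varepsilon\le3$ km.

### 3.4 Growth of the U-errors with distance

**Proposition 3.** *Let any number of emitters satisfy $|\mathbf a_A|\le L$, and let $r>L$. Then*

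$$E(\varepsilon)\ge\Big(\frac{4r^2}{L^2}-2\Big)\varepsilon.\tag{10}$$

*Moreover, $E(\varepsilon)=\infty$ if $\varepsilon\ge L^2/(2r)$.*

*Proof.* Take $\mathbf x'=(r'/r)\mathbf x$ with $r'=r+\Delta>r$. For each emitter,

$$\frac{d'^2}{r'}-\frac{d^2}{r}=\Delta\Big(1-\frac{|\mathbf a|^2}{rr'}\Big),$$

$$(d'-d)^2-\Delta\Big(\frac{d'^2}{r'}-\frac{d^2}{r}\Big)=\frac{(rd'-r'd)^2}{rr'}\ge0.$$

Since $d'>d$, we obtain $\Delta\sqrt{1-y}\le d'-d\le\Delta$, with $y=L^2/(rr')$. Therefore

$$\omega\le\Delta(1-\sqrt{1-y})\le\frac{\Delta y}{2-y}=\frac{\Delta L^2}{2rr'-L^2}.$$

The last expression is at most $\Delta L^2/(2r^2-L^2)$. It is also less than $L^2/r$ for every $\Delta$. Both claims follow from (4). ∎

The exponent in (8) is thus optimal, and a smallness condition on $\varepsilon r/R^2$ is necessary.

### 3.5 Emitters in other orbits

**Theorem 2.** *Suppose that one emission position $\mathbf a_0$ is the centre of a ball of radius $h$ contained in the convex hull of the others. Put $D=\max_Ad_A$ and $D'=\max_Ad'_A$. Then, for all $\mathbf x'$,*

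$$|\mathbf x'-\mathbf x|\le\frac{2DD'}{h^2}\,\omega.\tag{11}$$

*Consequently, $E(\varepsilon)\le4\varepsilon D^2/(h^2-4\varepsilon D)$ if $4\varepsilon D<h^2$. Over all such configurations, the constant 2 in (11) is optimal.*

*Proof.* Note that $D\ge d_0+h$ and $D'\ge d'_0+h$.

Suppose first that the $f_A$ take both signs. We have $f_A(d_A+d'_A)=2\boldsymbol\delta\cdot\mathbf a_A+\text{const}$. Taking oscillations gives $4h|\boldsymbol\delta|\le\omega(D+D')$, which implies (11) because $D,D'\ge h$.

Otherwise, exchanging $\mathbf x$ and $\mathbf x'$ if necessary, assume $\beta=\min_Af_A\ge0$. The function

$$\Phi(\mathbf a)=|\mathbf a-\mathbf x|^2-(|\mathbf a-\mathbf x'|+\beta)^2=2\boldsymbol\delta\cdot\mathbf a-2\beta|\mathbf a-\mathbf x'|+\text{const}$$

is concave. It is nonnegative at every emitter, hence on the ball. Also,

$$\Phi(\mathbf a_0)=(f_0-\beta)(d_0+d'_0+\beta)\le2\omega d_0.$$

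With $\mathbf y=\mathbf a_0-\mathbf x'$, it follows that

$$\beta(|\mathbf y+\mathbf v|-|\mathbf y|)-\boldsymbol\delta\cdot\mathbf v\le\omega d_0\qquad(|\mathbf v|\le h).$$

Choose $\mathbf v\perp\mathbf y$ with $|\mathbf v|=h$ and $\boldsymbol\delta\cdot\mathbf v\le0$. Then

$$\beta\le\frac{\omega d_0}{\sqrt{d_0'^2+h^2}-d'_0}\le\frac{\omega d_0(2d'_0+h)}{h^2}.$$

Next choose $\mathbf v=-h\boldsymbol\delta/|\boldsymbol\delta|$. This gives

$$|\boldsymbol\delta|\le\beta+\frac{\omega d_0}{h}\le\frac{2\omega d_0(d'_0+h)}{h^2},$$

and (11) follows. The bound on $E$ uses $D'\le D+|\boldsymbol\delta|$.

For optimality, place one emitter at the origin and many on the sphere of radius $L$, so that $h/L$ is close to 1. Compare the bound on $E$ with (10) as $\varepsilon\to0$ and then $r\to\infty$. ∎

Five emitters suffice when one stays inside the tetrahedron of the other four. By Proposition 2, five is the minimum.

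Keplerian motion can maintain this arrangement for ever. We use a tetrahedral formation of constant volume, of the kind studied by Shestakov, Ovchinnikov & Mashtakov (2019). Put the central emitter on a circular orbit of radius $R$. In radial, along-track and normal components, let

$$\boldsymbol\zeta_1=(0,1,0),\quad\boldsymbol\zeta_2=(\cos s,-2\sin s,\sin s),\quad\boldsymbol\zeta_3=(\sin s,2\cos s,-\cos s),$$

and $\boldsymbol\zeta_4=-\boldsymbol\zeta_1-\boldsymbol\zeta_2-\boldsymbol\zeta_3$. These are periodic solutions of Hill's equations, that is, first variations of Kepler orbits with the same period. There are thus exact Kepler orbits with offsets $\lambda R\boldsymbol\zeta_A+O(\lambda^2R)$, uniformly in time.

The tetrahedron of the $\boldsymbol\zeta_A$ has its centroid at the origin and edges shorter than 8, and $\det(\boldsymbol\zeta_1,\boldsymbol\zeta_2,\boldsymbol\zeta_3)=1$. Each face has area below 32 and spans a volume $1/6$ with the origin. Its plane is therefore more than $1/64$ from the origin. The differences between emission times move the vertices by less than $2\times10^{-4}\lambda R$. For small fixed $\lambda$, Theorem 2 applies with $h=\lambda R/100$ at every event that receives the five signals.

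## 4. Conclusions and perspectives

The singular regions in the maps of PAF come from using four fixed emitters. No choice of four orbits removes them, and for Galileo they reach the Earth's surface. With the visible constellation, both the singular regions and bifurcation disappear. The worst U-error is then $2\varepsilon/W+O(\varepsilon^2)$, and its coefficient has exact order $(r/R)^2$ at large distances. These conclusions survive the action of the Sun, the Moon and the oblateness.

The constant 12 in Theorem 1 is not claimed to be optimal, and a particular perturbation may give errors well below the worst case. Beyond two periods, the theorem applies as long as the constellation is kept $\sigma$-regular. Visibility here is geometrical. Antenna patterns and other numbers of satellites per plane would require new estimates in Appendix B.

## References

- Abel, J. S., Chaffee, J. W. (1991), IEEE Trans. Aerosp. Electron. Syst. 27, 952.
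- Bancroft, S. (1985), IEEE Trans. Aerosp. Electron. Syst. 21, 56.
- Boutin, M., Kemper, G. (2024), *Global positioning: the uniqueness question and a new solution method*, arXiv:2310.09261.
- Boutin, M., Kemper, G. (2026), *Localization from pseudoranges: quadrics and duality*, arXiv:2605.28436.
- Calafiore, G. C. (2026), arXiv:2603.14263.
- Coll, B., Ferrando, J. J., Morales-Lladosa, J. A. (2010), Class. Quantum Grav. 27, 065013.
- Coll, B., Ferrando, J. J., Morales-Lladosa, J. A. (2012), Phys. Rev. D 86, 084036.
- Goncharov, S. V. (2018), *On sound ranging in proper metric spaces*, arXiv:1808.03330.
- Ivanov, S. (2020), *Distance difference representations of Riemannian manifolds*, Geom. Dedicata 207.
- Iwamoto, T. (2014), arXiv:1406.4952.
- Langley, R. B. (1999), GPS World 10(5), 52.
- Puchades, N., Sáez, D. (2014), arXiv:1404.0562.
- Puchades, N., Arnau, J. V., Fullana, M. J. (2021), arXiv:2107.12223.
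- Sáez, D., Puchades, N. (2014), arXiv:1404.1000.
- Shestakov, S., Ovchinnikov, M., Mashtakov, Y. (2019), *Analytical approach to construction of tetrahedral satellite formation*, J. Guid. Control Dyn. 42.

## Appendix A. Effects on the Galileo world lines: proof of Proposition 1

Write $\mathbf a=\rho\mathbf u$ with $\rho=1+z$. Bars denote nominal values. Define

$$\mathcal H=\tfrac12|\dot{\mathbf a}|^2-\frac1\rho+\frac12,\qquad\dot\theta=\frac{|\mathbf a\times\dot{\mathbf a}|}{\rho^2}.$$

Initially $z=\dot z=\mathcal H=\theta=0$. Let $p_1$ and $p_3$ be the components of the perturbing acceleration along $\mathbf u$ and along the orbital normal. The following equations are exact:

$$\ddot z=\frac{2\mathcal H-\dot z^2}{\rho}-\frac z{\rho^2}+p_1,\qquad\dot\theta^2=\frac{2\mathcal H-\dot z^2}{\rho^2}+\frac{1-z}{\rho^3}.$$

Work on the largest initial subinterval of $[0,4\pi]$ where

$$|z|,|\dot z|\le10^{-3},\qquad|\mathcal H|\le10^{-4},\qquad\angle(\mathbf u,\bar{\mathbf u})\le0.006.\tag{A1}$$

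There the exact equations give

$$\ddot z+z=2\mathcal H+p_1+N_1,\qquad\dot\theta=1+\mathcal H-2z+N_2,\tag{A2}$$

with $|N_1|\le3.3\times10^{-6}$ and $|N_2|\le3\times10^{-6}$.

*Energy and radial force.* Equation (1) gives

$$\frac{d}{ds}(\mathcal H-U_T-U_J)=-\partial_sU_T+\mathbf F\cdot\dot{\mathbf a}.$$

By (A1), $|S-\bar S|\le0.006$. Replacing $U_J$ and $\partial_\rho U_J$ by their nominal values costs at most $6\times10^{-7}$ and $1.7\times10^{-6}$, respectively. With $S_0=S(0)$, the bounds (2) yield

$$\mathcal H=-\tfrac32j(\bar S-S_0)+\mathcal H_*,\qquad p_1=\tfrac32j(3\bar S-1)+p_*,$$

where $|\mathcal H_*|\le2.7\times10^{-5}$ and $|p_*|\le2.4\times10^{-5}$. Here $\bar S=\sin^256^\circ\sin^2(s+s_0)\le0.6874$. In particular, $|\mathcal H|<8\times10^{-5}$.

*Radial motion.* The forcing in the first equation of (A2) is $j(\frac32\bar S+3S_0-\frac32)$ plus a remainder of at most $8.2\times10^{-5}$. The displayed part has period $\pi$ and modulus at most $1.6j$.

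In its convolution with $\sin$ or $\cos$, contributions separated by $\pi$ cancel. This leaves an interval of length at most $\pi$, on which $|\sin|$ and $|\cos|$ have integral at most 2. For the remainder, the corresponding integral is at most 8. Hence

$$|z|,|\dot z|\le2(1.6j)+8(8.2\times10^{-5})<8.2\times10^{-4}.$$

*Along-track motion.* Eliminating $z$ from (A2) gives

$$\dot\theta-1=j\big(3-\tfrac92\bar S-\tfrac92S_0\big)+(N_2-2N_1-3\mathcal H_*-2p_*)+2\ddot z.$$

The first term has a mean of modulus at most $1.64j$, and its oscillating part integrates to at most $1.55j$ in modulus. Integrating the three terms,

$$|\theta-s|\le(1.12+1.75+1.64)\times10^{-3}=4.51\times10^{-3}.$$

*Orbital plane.* Rotate the orbital triad back through $\theta$ about its normal. The result is Hansen's ideal frame, whose angular velocity is $p_3\mathbf u/(\rho\dot\theta)$. If $\mathbf k$ is the polar axis and $\mathbf N$ the orbital normal, the oblateness contributes $-3j(\mathbf u\cdot\mathbf k)(\mathbf N\cdot\mathbf k)/\rho^4$ to $p_3$. This has modulus at most $3j/(2\rho^4)$, so $|p_3|\le9.8\times10^{-5}$. The frame therefore turns through less than $1.24\times10^{-3}$, and $\angle(\mathbf u,\bar{\mathbf u})\le5.75\times10^{-3}$.

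Every inequality in (A1) has been strictly improved. By continuity, the subinterval is all of $[0,4\pi]$. Finally,

$$|\mathbf a-\bar{\mathbf u}|^2=z^2+\rho|\mathbf u-\bar{\mathbf u}|^2<0.0059^2.\qquad∎$$

## Appendix B. Geometry of the visible satellites: proof of Lemma 2

Set $R=1$ and $k=R_\oplus/R=0.21547\ldots$

### B.1 Visibility and width

The unit normals $\mathbf N_i$ of the three planes have mutual scalar products $\cos^256^\circ-\frac12\sin^256^\circ=-0.03095\ldots$ The largest eigenvalue of their Gram matrix is below $1.031$. Hence $\sum_i(\mathbf N_i\cdot\mathbf u)^2\le1.031$ for unit $\mathbf u$. For the projections $P_i$ onto the planes, it follows that:

- some plane has $|P_i\mathbf u|\ge0.81$;
- among any two planes, one has $|P_i\mathbf u|\ge0.696$.

A point $\mathbf a$ is visible if $\angle(\mathbf x,\mathbf a)\le\arccos(k/|\mathbf a|)+\arccos(k/r)$. Since $\sigma<1/80$, the first arccosine exceeds $77.39^\circ$, and each satellite is within $0.72^\circ$ of its vertex. It therefore suffices that the angle $\gamma$ between $\mathbf x$ and the vertex satisfy

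$$\gamma\le76.6^\circ+\arccos(k/r).$$

The right side exceeds $100^\circ$ for $r\ge0.24$, and $140^\circ$ for $r\ge0.5$.

In plane $i$, measure the angle $\theta$ from $P_i\mathbf x$, or from any direction if this vector vanishes. Then $\cos\gamma=|P_i\mathbf x|\cos\theta/r$. Consider the $2\nu+1$ consecutive vertices centred on the nearest one, for $\nu=1,2,3$. They satisfy $|\theta|\le20^\circ+40^\circ\nu$.

The width of a convex polygon is attained perpendicular to a side. For this polygon, the closing chord gives $1-\cos(40^\circ\nu)$. Every other side gives at least $\cos20^\circ-\cos(20^\circ+40^\circ\nu)$, which is larger. The three widths are thus $0.2339\ldots$, $0.8263\ldots$ and $1.5$.

At least two planes have $|P_i\mathbf x|\ge0.696r$. Their three nearest vertices have $\cos\gamma\ge0.348$, so $\gamma<70^\circ$. In every plane, $\gamma\le\max(90^\circ,|\theta|)$. Consequently the visible vertices have spatial width at least $w$, as follows.

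| Range | Visible vertices used | $w$ |
|---|---|---|
| $r\ge k$ | three in each of two planes | 0.162 |
| $r\ge0.24$ | five in each plane | 0.669 |
| $r\ge0.5$ | seven in each plane | 1.215 |

Put $M=\max(1,r)$ and $m=\min(1,r)$. On the unit sphere, $d=|\mathbf a-\mathbf x|$ satisfies $|d-M|\le m$ and

$$d=\frac{d^2+M^2-(d-M)^2}{2M}=\text{const}-\frac{\mathbf x\cdot\mathbf a}{M}-\frac{(d-M)^2}{2M}.$$

Substituting in $g$ and taking oscillations gives

$$w\,\Big|\boldsymbol\delta+\frac{b\mathbf x}{M}\Big|\le\mathcal G+\frac{|b|m^2}{2M}.\tag{B1}$$

### B.2 Users with $r\le0.7$

Since $|b|\le|\boldsymbol\delta|$, (B1) gives

$$\big[w(1-r)-r^2/2\big]\,|\boldsymbol\delta|\le\mathcal G.$$

For fixed $w$, the bracket decreases with $r$. At the right endpoints $0.24$, $0.5$ and $0.7$ of the three ranges, it exceeds $0.094$, $0.209$ and $0.119$. Hence $|\boldsymbol\delta|\le11\mathcal G$. The Lipschitz constant of $g$ is at most $|\boldsymbol\delta|+|b|\le22\mathcal G$.

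### B.3 Users with $r\ge0.7$

We first bound $b$. Choose a plane with $|P_i\mathbf x|\ge0.81r$, oriented so that its nearest vertex has angle $\theta_0\in[0,20^\circ]$. Use the four visible vertices $\mathbf v_0,\mathbf v_\pm,\mathbf v_1$ at angles $\theta_0$, $\theta_0\pm80^\circ$ and $\theta_0+120^\circ$. Denote the cosines of these angles by $q_0,q_\pm,q_1$, and the distances to $\mathbf x$ by $d_0,d_\pm,d_1$.

Since $q_1<q_\pm<q_0$, we can write $q_\pm=\kappa_\pm q_0+(1-\kappa_\pm)q_1$ with $0<\kappa_\pm<1$. The two vectors

$$\mathbf z_\pm=\mathbf v_\pm-\kappa_\pm\mathbf v_0-(1-\kappa_\pm)\mathbf v_1$$

lie in the plane and are perpendicular to $P_i\mathbf x$. They point in opposite directions, because the chord $\mathbf v_0\mathbf v_1$ separates $\mathbf v_+$ from $\mathbf v_-$.

The squared distance $d^2=1+r^2-2|P_i\mathbf x|q$ is affine in $q$. Therefore

$$\Gamma_\pm:=d_\pm-\kappa_\pm d_0-(1-\kappa_\pm)d_1=\frac{(d_\pm-d_0)(d_1-d_\pm)}{d_0+d_1}>0.$$

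Comparing $g(\mathbf v_\pm)$ with the same convex combination of $g(\mathbf v_0)$ and $g(\mathbf v_1)$ gives

$$|\boldsymbol\delta\cdot\mathbf z_\pm-b\Gamma_\pm|\le\mathcal G.$$

For one choice of sign, the two terms on the left do not cancel. Thus $|b|\min\Gamma_\pm\le\mathcal G$.

With $\Pi_\pm=(q_0-q_\pm)(q_\pm-q_1)$, we have

$$\Gamma_\pm=\frac{4|P_i\mathbf x|^2\,\Pi_\pm}{(d_0+d_\pm)(d_\pm+d_1)(d_0+d_1)}.$$

Now $q_0+q_\pm+q_1\ge\cos20^\circ+\cos100^\circ+\cos140^\circ=0$. The mean of the three squared distances is therefore at most $1+r^2$. By the inequalities between means, the denominator is at most $8(1+r^2)^{3/2}$. Also,

$$\Pi_+=4\sin20^\circ\sin40^\circ\sin(\theta_0+40^\circ)\sin(\theta_0+100^\circ),$$

$$\Pi_-=4\sin40^\circ\sin80^\circ\sin(40^\circ-\theta_0)\sin(20^\circ+\theta_0).$$

Both are log-concave on $[0,20^\circ]$, so their minima occur at endpoints. This gives $\Pi_\pm\ge4\sin20^\circ\sin^240^\circ\sin80^\circ>0.5566$. Since $0.81^2\times0.5566/2>1/5.5$,

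$$|b|\le5.5\,\psi\,\mathcal G,\qquad\psi=(1+r^2)^{3/2}/r^2.$$

Equation (B1) with $w=1.215$ now gives

$$|\boldsymbol\delta+b\mathbf x/M|\le0.83\,\mathcal G+0.412\,|b|m^2/M.\tag{B2}$$

*The range $0.7\le r\le1$.* Here $|\boldsymbol\delta|\le Q\mathcal G$, with

$$Q=0.83+5.5(r\psi+0.412r^2\psi).$$

The function $\psi$ is convex, since $\psi''=3(r^2+2)/(r^4\sqrt{1+r^2})$. So are $r\psi=(r^{-2/3}+r^{4/3})^{3/2}$ and $r^2\psi$. It is therefore enough to check the endpoints.

At $r=0.7$ and $r=1$, $Q$ is below $19.3$ and $22.8$. Hence $Q\le11.5(1+r)$ throughout. At the same points, $Q+5.5\psi$ is below $39.7$ and $38.4$. Hence $|\boldsymbol\delta|+|b|\le40\mathcal G$.

*The range $r\ge1$.* We have $\psi'=(r^2-2)\sqrt{1+r^2}/r^3<1$, so $\psi\le r+1.83$. By (B2),

$$|\boldsymbol\delta|\le[0.83+7.77(r+1.83)]\,\mathcal G\le11.5(1+r)\mathcal G.$$

For $\mathbf a\ne\mathbf x$,

$$\nabla g=\Big(\boldsymbol\delta+\frac{b\mathbf x}r\Big)+b\Big(\frac{\mathbf x-\mathbf a}{|\mathbf x-\mathbf a|}-\frac{\mathbf x}r\Big).$$

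The last bracket has norm at most $2|\mathbf a|/r\le2.025/r$. Using (B2) and $\psi/r\le2^{3/2}$,

$$|\nabla g|\le\big[0.83+5.5\cdot2^{3/2}(0.412+2.025)\big]\mathcal G\le40\mathcal G.\qquad∎$$
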